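\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\title{Hypercyclic algebras for convolution operators via periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\`es, Conejero and Papathanasiou that a convolution operator whose symbol has a suitable strictly convex level arc supports a hypercyclic algebra. The proof uses exponential sums whose $m$-th power is a periodic vector plus a vector with orbit tending to zero, and it needs no estimates. The same sums yield dense, freely generated algebras of upper frequently hypercyclic vectors.
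\end{abstract}

\maketitle

\section{Introduction}

Given an operator $T$ on a topological algebra $X$, one would like to know how much of the algebraic structure of $X$ can be found inside the set
\[
HC(T)=\{f\in X:\ \{T^qf:\ q\ge 0\}\text{ is dense in }X\}
\]
of its hypercyclic vectors. A non-zero subalgebra of $X$ contained in $HC(T)\cup\{0\}$ is called a \emph{hypercyclic algebra} for $T$.

The basic test case is the algebra $H(\C)$ of entire functions, with the topology of locally uniform convergence. Each entire function $\Phi(z)=\sum a_nz^n$ of exponential type defines a continuous \emph{convolution operator} $\Phi(D)f=\sum a_nf^{(n)}$ on $H(\C)$, which is hypercyclic unless $\Phi$ is constant \cite{GS}. Translations have no hypercyclic algebra, by a result of Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS}. The derivative $D$ does have one, as Shkarin \cite{Sh} and Bayart and Matheron \cite{BM} proved, and so does $P(D)$ for each non-constant polynomial $P$ with $P(0)=0$ \cite{BCP1}. Operators such as $\cos(D)$ and $De^D$ were reached through the following result.

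\begin{theorem}[\textbf{B\`es, Conejero, Papathanasiou} {\cite[Theorem 3]{BCP2}}]\label{T:main}
Let $\Phi$ be an entire function of exponential type. Suppose that $|\Phi|=1$ on a non-trivial, strictly convex compact arc $\Gamma$, and that
\begin{equation}\label{eq:hyp}
|\Phi|<1\quad\text{on}\quad \conv(\Gamma\cup\{0\})\setminus(\Gamma\cup\{0\}).
\end{equation}
Then the functions generating a hypercyclic algebra for $\Phi(D)$ form a residual subset of $H(\C)$.
\end{theorem}

We write $\conv$ for the convex hull. An arc is \emph{non-trivial} if it has more than one point, and \emph{strictly convex} if no three of its points are collinear.

The proof in \cite{BCP2} moves $\Gamma$ to a nearby level curve $|\Phi|=r>1$, and a study of curvature shows that convexity survives the move. The shortest route to Theorem~\ref{T:main} that we know of is through Bayart's later and more general criterion \cite[Theorem 2.1]{Ba}, extended in \cite[Theorem 3.1]{BCoP}. It replaces the new curve by a segment on which $\log|\Phi|$ is positive and strictly convex. Both arguments use eigenvalues of modulus greater than one to build a small perturbation that depends on the iterate $q$. Both must then weigh the decay of its coefficients against the growth of the eigenvalues in the cross terms.

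In Section~\ref{S:proof} we prove Theorem~\ref{T:main} without leaving $\conv(\Gamma\cup\{0\})$. The point is that \emph{the perturbation need not be small}, since every translate of a dense subspace is dense. We may therefore take its frequencies from $\Gamma$ itself, at points where $\Phi$ is a root of unity. The resulting function does not depend on $q$, and every unwanted term in its powers is an eigenvector with eigenvalue in the open unit disc. No second curve, convexity of $\log|\Phi|$, or comparison of rates is required.

The argument also gives a stronger conclusion, which we have not found in the literature. Recall that $f$ is \emph{upper frequently hypercyclic} for $T$ if $\{q\in\N:\ T^qf\in V\}$ has positive upper density for each non-empty open set $V$.

\begin{theorem}\label{T:free}
Let $\Phi$ be as in Theorem~\ref{T:main}. Then each sequence in a residual subset of $H(\C)^{\N}$ freely generates a dense subalgebra of $H(\C)$ whose non-zero elements are upper frequently hypercyclic for $\Phi(D)$.
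\end{theorem}

Dense, freely generated hypercyclic algebras were obtained by B\`es and Papathanasiou \cite{BP} under the additional assumption $|\Phi(0)|<1$, and by B\`es, Ernst and Prieto \cite{BEP} for several classes of symbols with $|\Phi(0)|=1$. Bayart, Costa J\'unior and Papathanasiou \cite{BCoP} found an upper frequently hypercyclic algebra for $D$.

\section{Proof of Theorem~\ref{T:main} and a strengthening}\label{S:proof}

Several of our ingredients are borrowed. Dividing frequencies by $m$ and taking $m$-th roots of coefficients comes from \cite{BCP2}, the periodic points are those of Godefroy and Shapiro \cite{GS}, and the final Baire argument is that of Bayart and Matheron \cite[Chapter 8]{BM}. For single vectors, the combination of recurrent points with orbits tending to zero appears in Grivaux, Matheron and Menet \cite[Corollary 5.20]{GMM}. Unimodular eigenvalues were used for hypercyclic algebras on $\ell^1$ in \cite[Section 4]{Ba}, there too with a small perturbation depending on the iterate.

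Fix $\Phi$ and $\Gamma$ as in Theorem~\ref{T:main}, and put
\[
T=\Phi(D),\qquad e_\lambda(z)=e^{\lambda z},\qquad K=\conv(\Gamma\cup\{0\}),\qquad \Omega=\operatorname{int}K.
\]
Thus $Te_\lambda=\Phi(\lambda)e_\lambda$ and $e_\lambda e_\mu=e_{\lambda+\mu}$. The only fact we quote from linear dynamics is the following standard one.

\begin{proposition}[Godefroy and Shapiro \cite{GS}; see {\cite[Lemma 2.34]{GP}}]\label{P:dense}
If $\Lambda\subset\C$ has an accumulation point in $\C$, then $\spn\{e_\lambda:\ \lambda\in\Lambda\}$ is dense in $H(\C)$.
\end{proposition}

We begin with the geometry. Since $\Gamma$ is infinite and has no three collinear points, $\Omega$ is non-empty and is not contained in $\Gamma\cup\{0\}$. So $\Phi$ is non-constant, by \eqref{eq:hyp}. Also $|\Phi|\le1$ on $K$ (at the origin, by continuity), and the maximum modulus principle gives
\[
|\Phi|<1\ \text{ on }\Omega,\qquad\text{and hence}\qquad \Gamma\subset\partial K.
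\]
The boundary of the planar convex body $K$ is homeomorphic to a circle. Its connected subset $\Gamma$ therefore contains a non-trivial arc $\Gamma_0$ that is relatively open in $\partial K$ and avoids the origin.

\begin{lemma}\label{L:mean}
Let $w_1\in\Gamma_0\cup\Omega$ and $w_2,\dots,w_m\in K$. Then either $(w_1+\dots+w_m)/m\in\Omega$, or $w_1=\dots=w_m\in\Gamma_0$.
\end{lemma}

\begin{proof}
If the mean is not in $\Omega$, it lies on a supporting line of $K$, and this line must contain every $w_i$. So each segment $[w_1,w_i]$ lies in $\partial K$, and in particular $w_1\in\Gamma_0$. If some $w_i\ne w_1$, then all points of $[w_1,w_i]$ close to $w_1$ belong to $\Gamma_0$, contradicting strict convexity.
\end{proof}

Next, let $E=\{\gamma\in\Gamma_0:\ \Phi(\gamma)\text{ is a root of unity}\}$ and
\[
\mathcal P=\spn\{e_\gamma:\ \gamma\in E\},\qquad \mathcal S=\spn\{e_\lambda:\ \lambda\in\Omega\}.
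\]
Each element of $\mathcal P$ is periodic for $T$, while $T^qg\to0$ for each $g\in\mathcal S$. The set $\Phi(\Gamma_0)$ is a connected subset of the unit circle, and by the identity theorem it is not a single point. So it contains infinitely many roots of unity. Thus $E$ is infinite and bounded, and $\mathcal P$ is dense by Proposition~\ref{P:dense}.

\begin{lemma}\label{L:root}
For each $m\in\N$ and $B\in\mathcal P$, there is a dense set of functions $f\in H(\C)$ such that
\begin{equation}\label{eq:root}
f,\ f^2,\ \dots,\ f^{m-1}\in\mathcal S\qquad\text{and}\qquad f^m\in B+\mathcal S.
\end{equation}
\end{lemma}

\begin{proof}
Write $B=\sum_{\gamma\in F}b_\gamma e_\gamma$ with $F\subset E$ finite, choose $a_\gamma\in\C$ with $a_\gamma^m=b_\gamma$, and set
\[
R=\sum_{\gamma\in F}a_\gamma e_{\gamma/m},\qquad Y=\spn\{e_{\lambda/m}:\ \lambda\in\Omega\}.
\]
By Proposition~\ref{P:dense}, $R+Y$ is dense. Any $f\in R+Y$ has the form $f=\sum_{w\in F\cup F'}a_we_{w/m}$ with $F'\subset\Omega$ finite, so for $1\le j\le m$
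\begin{equation}\label{eq:expand}
f^j=\sum_{w_1,\dots,w_j\in F\cup F'}a_{w_1}\cdots a_{w_j}\,e_{(w_1+\dots+w_j)/m}.
\end{equation}
Apply Lemma~\ref{L:mean} to $w_1,\dots,w_j$ followed by $m-j$ zeros. Since $0\notin\Gamma_0$, the corresponding term of \eqref{eq:expand} lies in $\mathcal S$ unless $j=m$ and $w_1=\dots=w_m\in F$. These exceptional terms add up to $\sum_{\gamma\in F}a_\gamma^me_\gamma=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $d$ be a metric defining the topology of $H(\C)$, and let $(B_k)$ be a sequence in $\mathcal P$ that is dense in $H(\C)$. For $m,k,n\in\N$ let $G_{m,k,n}$ be the set of those $f$ for which some $q\in\N$ satisfies
\[
d(T^q(f^m),B_k)<\tfrac1n\qquad\text{and}\qquad d(T^q(f^j),0)<\tfrac1n\quad(1\le j<m).
\]
This set is open. It contains every $f$ satisfying \eqref{eq:root} with $B=B_k$, as we see by taking for $q$ a large multiple of the period of $B_k$. So it is dense, and $G=\bigcap_{m,k,n}G_{m,k,n}$ is residual.

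Let $f\in G$ and $g=c_1f+\dots+c_mf^m$ with $c_m\ne0$. For each $k$, the integers $q_n$ provided by $f\in G_{m,k,n}$ satisfy $T^{q_n}g\to c_mB_k$ as $n\to\infty$. Since $(c_mB_k)_k$ is dense, $g$ is hypercyclic. Hence $f$ generates a hypercyclic algebra.
\end{proof}

\subsection{A further consequence of the proof}

For the functions of Lemma~\ref{L:root}, \emph{all} large multiples of the period are suitable iterates. To obtain Theorem~\ref{T:free} we count these iterates in the Baire argument, as is done in \cite{BG,BCoP}.

\begin{proof}[Proof of Theorem~\ref{T:free}]
Fix $r,m,k,n\in\N$ and $t\in\N^r$, and let $p$ be the period of $B_k$. For $f=(f_i)\in H(\C)^{\N}$ and $\alpha\in\N_0^r$ write $f^\alpha=f_1^{\alpha_1}\cdots f_r^{\alpha_r}$. Let $Q(f)$ be the set of those $q\in\N$ for which
\[
d(T^q(f^\alpha),t^\alpha B_k)<\tfrac1n\quad(|\alpha|=m),\qquad d(T^q(f^\alpha),0)<\tfrac1n\quad(1\le|\alpha|<m).
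\]
Take $R$ and $Y$ from the proof of Lemma~\ref{L:root}, with $B=B_k$. The sequences $f$ with $f_i\in t_iR+Y$ for $1\le i\le r$ are dense in $H(\C)^\N$. For such $f$, expanding $f^\alpha$ as in \eqref{eq:expand} and applying Lemma~\ref{L:mean} gives
\[
f^\alpha\in t^\alpha B_k+\mathcal S\quad(|\alpha|=m),\qquad f^\alpha\in\mathcal S\quad(1\le|\alpha|<m),
\]
so $Q(f)$ contains all large multiples of $p$. Hence for each $\ell\in\N$ the open set
\[
\bigcup_{L\ge\ell}\Bigl\{f\in H(\C)^\N:\ \#\bigl(Q(f)\cap[1,L]\bigr)>\frac{L}{2p}\Bigr\}
\]
is dense. The set $\{f:\ f_i\in V\text{ for some }i\}$ is also open and dense, for each $V$ in a countable base of non-empty open subsets of $H(\C)$. Intersecting all these sets, we get a residual set of sequences $f$ that are dense in $H(\C)$ and for which $Q(f)$ has positive upper density for every choice of $r,m,k,n,t$.

Let $f$ be such a sequence, and let $P$ be a non-zero polynomial in $r$ variables with $P(0)=0$. Let $m$ be its degree and $P_m$ its homogeneous part of degree $m$, and pick $t\in\N^r$ with $P_m(t)\ne0$. Given a non-empty open set $V$, choose $k$ with $P_m(t)B_k\in V$. If $n$ is large enough, then $T^q(P(f_1,\dots,f_r))\in V$ for all $q\in Q(f)$. So $P(f_1,\dots,f_r)$ is upper frequently hypercyclic. In particular it is non-zero, and thus the $f_i$ are free generators. The algebra they generate is dense because the sequence $(f_i)$ is.
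\end{proof}

\begin{example}
Let $\Phi(z)=a+bz$ with $|a|\le1$ and $b\ne0$. Then $\{|\Phi|\le1\}$ is a closed disc containing the origin, and any non-trivial compact arc of its boundary satisfies \eqref{eq:hyp}. So Theorem~\ref{T:free} applies to $aI+bD$. It also applies to $\cos(D)$, $De^D$ and $e^D-aI$ $(0<a\le1)$, for which suitable arcs are exhibited in \cite[Section 2.1]{BCP2}.
\end{example}

Our argument depends on the arc $\Gamma$. It does not recover Bayart's theorem \cite[Theorem 1.1]{Ba} that, for non-constant $\Phi$ with $|\Phi(0)|<1$, the operator $\Phi(D)$ has a hypercyclic algebra exactly when $\Phi$ is not a multiple of an exponential function. This suggests a final question.

\begin{question}
Suppose that $\Phi$ is of exponential type, is not a multiple of an exponential function, and satisfies $|\Phi(0)|<1$. Must $\Phi(D)$ support an algebra whose non-zero elements are upper frequently hypercyclic?
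\end{question}

\end{document}
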